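\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Polo and P\'olya]{Polo and P\'olya: Kazhdan-Lusztig polynomials with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hecke}{\mathcal{H}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We determine which polynomials are Kazhdan-Lusztig polynomials of Coxeter groups with
positive rational or real weights. The coefficients must be integers, the constant term
must be $1$, and there is no other restriction. With integer weights, every such polynomial
occurs after a substitution $q\mapsto q^N$. For integer weights we also determine all
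possible $\mu$-polynomials.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Kazhdan-Lusztig polynomials}
Let $\Gamma$ be a nonzero totally ordered abelian group, for example $\Z$, $\Q$ or $\R$.
Let $A$ be its integral group ring, with basis $v^g$, $g\in\Gamma$. We write $A_{<0}$ for the
span of the $v^g$ with $g<0$, and we set $q^g:=v^{2g}$.

Let $(W,S)$ be a Coxeter system and let $L:W\rightarrow\Gamma$ be a positive weight function.
This means that $L(s)>0$ for $s\in S$ and that $L(xy)=L(x)+L(y)$ whenever
$\ell(xy)=\ell(x)+\ell(y)$. The Hecke algebra $\Hecke$ is the $A$-algebra with basis
$T_w$, $w\in W$, and relations
$$T_xT_y=T_{xy}\ \text{ if }\ell(xy)=\ell(x)+\ell(y),\qquad
T_s^2=1+(v^{L(s)}-v^{-L(s)})T_s.$$
Its bar involution is the ring automorphism with $v^g\mapsto v^{-g}$ and $T_s\mapsto T_s^{-1}$.
Set $\Hecke_{<0}:=\bigoplus_y A_{<0}T_y$. For each $w$ there is a unique bar-invariant element
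$C_w\in T_w+\Hecke_{<0}$, see \cite{KL,Lusztig_left} and \cite[Theorem 5.2]{Lusztig_book}. Write
$$C_w=\sum_{y\leqslant w}p_{y,w}T_y,\qquad P_{y,w}:=v^{L(w)-L(y)}p_{y,w},$$
where $\leqslant$ is the Bruhat order, and put $p_{y,w}=P_{y,w}=0$ if $y\not\leqslant w$.
The $P_{y,w}$ with $y\leqslant w$ are the {\it Kazhdan-Lusztig polynomials}. They satisfy
\begin{equation}\label{eq:const}
P_{y,w}\in 1+\sum_{g>0}\Z q^g.
\end{equation}
This is \cite[Proposition 5.4]{Lusztig_book} for $\Gamma=\Z$, and the proof is the same for any $\Gamma$.

The action of the generators on this basis is given by the {\it $\mu$-polynomials}:
$$C_sC_w=C_{sw}+\sum_{sy<y<w}\mu^s_{y,w}C_y\qquad(sw>w).$$
They are bar-invariant. For $\Gamma=\Z$, each of them lies in $\Z[v^{\pm2}]$ or in $v\Z[v^{\pm2}]$,
see \cite[Chapter 6]{Lusztig_book}.

\subsection{Polo's theorem}
When $L=\ell$, one knows exactly which polynomials occur. The coefficients of $P_{y,w}$ are
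nonnegative for every Coxeter group, by Elias and Williamson, \cite{EW}. Conversely, Polo,
\cite{Polo}, realized every element of $1+q\Z_{\geqslant0}[q]$ in a symmetric group. Caselli,
\cite{Caselli}, later gave a combinatorial proof. In this case the $\mu$-polynomials are
nonnegative integers. They can exceed $1$ even in type $A$, see \cite{MW}.

Positivity fails for unequal parameters. Lusztig's computations for dihedral groups,
\cite[Chapter 7]{Lusztig_book}, already produce the polynomial $1-q$. This raises the problem of
finding the counterpart of Polo's theorem, and in particular of deciding whether some weaker
form of positivity survives. We know of no earlier solution.

\subsection{Main results and motivations}
A Coxeter group is called {\it universal} if $st$ has infinite order for all distinct $s,t\in S$.

\begin{Thm}\label{Thm:main}
Let
$$P=1+\sum_{i=1}^m q^{f_i}-\sum_{i=1}^n q^{g_i},$$
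where the $f_i,g_i$ are positive elements of $\Gamma$, with repetitions allowed. Suppose that
there is $\epsilon>0$ in $\Gamma$ with $10(n+5)\epsilon<g_i$ for all $i$. Then there are a universal
Coxeter group $W$ of finite rank, a positive weight function $L:W\rightarrow\Gamma$ and elements
$y\leqslant w$ such that $P_{y,w}=P$. In particular, the following hold.
\begin{itemize}
\item[(i)] Let $\Gamma$ be divisible, for example $\Q$ or $\R$. Then the Kazhdan-Lusztig polynomials
of Coxeter groups with positive weights in $\Gamma$ are precisely the elements of
$1+\sum_{g>0}\Z q^g$.
\item[(ii)] Let $P\in1+q\Z[q]$, and let $-n$ be the sum of its negative coefficients. For every
integer $N>10(n+5)$, the polynomial $P(q^N)$ is a Kazhdan-Lusztig polynomial for positive integer weights.
\end{itemize}
\end{Thm}

For integer weights we also have the following result, which involves no substitution.

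\begin{Thm}\label{Thm:mu}
Let $\Gamma=\Z$.
\begin{itemize}
\item[(i)] For every $P\in1+q\Z[q]$ and every $k$, some Kazhdan-Lusztig polynomial is
congruent to $P$ modulo $q^k$.
\item[(ii)] The $\mu$-polynomials of Coxeter groups with positive weights are precisely the
bar-invariant elements of $\Z[v^{\pm2}]\cup v\Z[v^{\pm2}]$.
\end{itemize}
In both parts, universal Coxeter groups of finite rank suffice.
\end{Thm}

We do not prove that one can take $N=1$ in Theorem \ref{Thm:main}(ii). Also, our groups
are infinite, while Polo's are finite.

One motivation comes from Lusztig's conjectures P1--P15, \cite[Chapter 14]{Lusztig_book}.
Their proof for equal parameters rests on positivity, so it is natural to look for a substitute.
Theorem \ref{Thm:main} shows that no condition on a single polynomial $P_{y,w}$ beyond
(\ref{eq:const}) holds for all weighted Coxeter groups. For example, $P_{y,w}(1)$ can be any integer.
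This happens in groups for which P1--P15 are known, see \cite{SY} and \cite[Chapter 24]{Bonnafe}.
For equal parameters, the Kazhdan-Lusztig polynomials of universal Coxeter groups were studied
by Dyer, \cite{Dyer}.

The proof of Theorem \ref{Thm:main} goes as follows. We first construct a Kazhdan-Lusztig polynomial
that differs from $P$ by a polynomial in $u=q^\epsilon$ which is negative for $0<u\leqslant1$.
We then cancel this error by adding terms $u^k(1-u)^i$ one at a time.
P\'olya's theorem on positive forms guarantees that such terms suffice.

\subsection{Structure of the paper}
Section \ref{S_prelim} computes the effect of three operations on words in a universal Coxeter
group and recalls P\'olya's theorem. Both theorems are proved in Section \ref{S_proofs}.
Section \ref{S_ramif} contains variants and remaining questions.

\section{Preliminaries on universal Coxeter groups and positive polynomials}\label{S_prelim}
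\subsection{Words}
From now on $W$ is universal, and we call the elements of $S$ {\it letters}. Each element of $W$
has a unique reduced expression, namely a word in which adjacent letters are distinct. If
$y\leqslant w$, then the word of $y$ is a subword of the word of $w$. The weights of the letters
can be arbitrary positive elements of $\Gamma$. For a letter $s$ we have
$$C_s=T_s+v^{-L(s)},\qquad C_s^2=(v^{L(s)}+v^{-L(s)})C_s.$$

For $I\subset S$, let $W_I$ be the subgroup generated by $I$. By uniqueness, the element $C_w$
for $w\in W_I$ is the same whether it is computed in $W_I$ or in $W$. So we may adjoin {\it new}
letters of any positive weights without changing the polynomials that we have already computed.

\begin{Lem}\label{Lem:prod}
Let $I,J\subset S$ be disjoint, and let $x,y\in W_I$ and $x',y'\in W_J$. Then
$C_{xx'}=C_xC_{x'}$ and $P_{yy',xx'}=P_{y,x}P_{y',x'}$.
\end{Lem}
\begin{proof}
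The element $C_xC_{x'}=\sum_{z,z'}p_{z,x}p_{z',x'}T_{zz'}$ is bar-invariant and lies in
$T_{xx'}+\Hecke_{<0}$.
\end{proof}

In particular, if $x$ is a product of distinct letters, then $P_{z,x}=1$ for all $z\leqslant x$.

\subsection{Conjugation by a new letter}
For $f\in A$, let $\sigma(f)$ be the unique bar-invariant element with $f-\sigma(f)\in A_{<0}$.
The map $\sigma$ is additive. It sends $v^g$ to $0$, $1$ or $v^g+v^{-g}$ according as $g<0$, $g=0$ or $g>0$.

The next lemma works out an instance of the multiplication formula
\cite[Theorem 6.6]{Lusztig_book}. It is the source of all negative coefficients in this paper.

\begin{Lem}\label{Lem:wrap}
Let $r\in S\setminus I$, $\rho:=L(r)$ and $1\neq x\in W_I$. Then the following hold.
\begin{enumerate}
\item $C_rC_{xr}=C_{rxr}+\sigma(v^\rho p_{1,x})C_r$.
\item $P_{z,rxr}=P_{z,x}$ for $1\neq z\in W_I$.
\item $v^{\rho}p_{1,rxr}=v^{-\rho}p_{1,x}+v^\rho p_{1,x}-\sigma(v^\rho p_{1,x})$.
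\item $P_{1,rxr}$ is obtained from $P_{1,x}$ by replacing each monomial $q^g$ with
$$\begin{cases}
q^g+q^{g+\rho}&\text{if }\rho+2g<L(x),\\
q^g&\text{if }\rho+2g=L(x),\\
q^g-q^{L(x)-g}&\text{if }\rho+2g>L(x).
\end{cases}$$
\end{enumerate}
\end{Lem}
\begin{proof}
Set $\mu:=\sigma(v^\rho p_{1,x})$. By Lemma \ref{Lem:prod}, the bar-invariant element
$C_rC_{xr}-\mu C_r$ equals $C_rC_xC_r-\mu C_r$, which expands as
$$\sum_{z\neq1}p_{z,x}\bigl(T_{rzr}+v^{-\rho}T_{rz}+v^{-\rho}T_{zr}+v^{-2\rho}T_z\bigr)
+\bigl(v^{-\rho}p_{1,x}+v^\rho p_{1,x}-\mu\bigr)C_r.$$
The coefficient of $C_r$ lies in $A_{<0}$. So the whole expression lies in $T_{rxr}+\Hecke_{<0}$
and equals $C_{rxr}$. This proves (1), (2) and (3).

By (3), we have $P_{1,rxr}=(1+q^\rho)P_{1,x}-v^{L(x)+\rho}\mu$. A monomial $q^g$ of $P_{1,x}$ contributes
$\sigma(v^{\rho+2g-L(x)})$ to $\mu$. In the three cases of (4), its contribution to $v^{L(x)+\rho}\mu$
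is therefore $0$, $q^{g+\rho}$ and $q^{g+\rho}+q^{L(x)-g}$, respectively. This proves (4).
\end{proof}

\begin{Ex}\label{Ex:basic}
Let $x\neq1$ be a product of distinct letters and let $t$ be a new letter. Then $P_{z,txt}=1$ for
$1\neq z\leqslant x$, while
$$P_{1,txt}=\begin{cases}1-q^{L(x)}&\text{if }L(t)>L(x),\\ 1+q^{L(t)}&\text{if }L(t)<L(x).\end{cases}$$
\end{Ex}

\subsection{Gluing along a letter}
Now we multiply two elements that have one letter in common. A heavier letter placed between
them removes all correction terms.

\begin{Lem}\label{Lem:glue}
Let $I\cap J=\{c\}$, and let $h\notin I\cup J$ be a letter with $L(h)>L(c)$. Let $w,y\in W_I$ and
$x,z\in W_J$, where $yc>y$ and $cz>z$. Set $\kappa:=q^{L(c)}$. Then
\begin{align}
P_{yz,whx}&=P_{y,w}P_{z,x}+\kappa P_{yc,w}P_{cz,x},\label{eq:glue0}\\
P_{ycz,whx}&=P_{y,w}P_{cz,x}+P_{yc,w}P_{z,x}+(\kappa-1)P_{yc,w}P_{cz,x}.\label{eq:glue1}
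\end{align}
\end{Lem}
\begin{proof}
Let $y$ run over the elements of $W_I$ whose word does not end with $c$, and let $z$ run over the
elements of $W_J$ whose word does not begin with $c$. The words $yz$ and $ycz$ are reduced.
They are also pairwise distinct. Indeed, $y$ is the prefix ending at the last letter from $I\setminus\{c\}$,
and $z$ is the suffix starting at the first letter from $J\setminus\{c\}$; each is empty if there is no
such letter. We have
$$C_wC_x=\sum_{y,z}T_y\,(p_{y,w}+p_{yc,w}T_c)(p_{z,x}+p_{cz,x}T_c)\,T_z.$$
So the coefficients of $T_{yz}$ and $T_{ycz}$ in $C_wC_x$ are
\begin{equation}\label{eq:coeff}
\begin{split}
&p_{y,w}p_{z,x}+p_{yc,w}p_{cz,x},\\
&p_{y,w}p_{cz,x}+p_{yc,w}p_{z,x}+(v^{L(c)}-v^{-L(c)})p_{yc,w}p_{cz,x}.
\end{split}
\end{equation}
All exponents here are at most $L(c)$, and hence $v^{-L(h)}C_wC_x\in\Hecke_{<0}$.

The element $C_wT_hC_x$ lies in $T_{whx}+\Hecke_{<0}$ and involves only words containing $h$.
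It follows that the bar-invariant element
$$C_wC_hC_x=C_wT_hC_x+v^{-L(h)}C_wC_x$$
is $C_{whx}$. So $p_{yz,whx}$ and $p_{ycz,whx}$ are the expressions (\ref{eq:coeff}) multiplied
by $v^{-L(h)}$. Passing from $p$ to $P$ gives (\ref{eq:glue0}) and (\ref{eq:glue1}).
\end{proof}

Taking $x=c$ and $z=1$, we get the usual Kazhdan-Lusztig recursion without its $\mu$-terms:
\begin{equation}\label{eq:rec}
P_{y,whc}=P_{yc,whc}=P_{y,w}+q^{L(c)}P_{yc,w}\qquad(yc>y).
\end{equation}

\subsection{P\'olya's theorem}
Let $G(X,Y)$ be a real homogeneous polynomial that is positive on the segment
$X,Y\geqslant0$, $X+Y=1$. P\'olya's theorem, \cite[Theorem 56]{HLP}, says that $(X+Y)^kG$ has
positive coefficients for all large $k$.

\begin{Lem}\label{Lem:Polya}
Let $F\in\Z[X]$ be positive on $[0,1]$. Then there are an integer $D\geqslant0$ and positive
integers $b_0,\ldots,b_D$ such that
$$F=\sum_{i=0}^Db_iX^{D-i}(1-X)^i.$$
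\end{Lem}
\begin{proof}
The form $G:=(X+Y)^{\deg F}F(X/(X+Y))$ has integer coefficients. Apply P\'olya's theorem to it
and set $Y=1-X$.
\end{proof}

\section{Realization of polynomials}\label{S_proofs}
\subsection{Frames}
By a {\it frame} we mean a triple $(y,c,w)$ in a weighted universal Coxeter group of finite rank,
where $c$ is a letter and $yc>y$. Its {\it weight} is $L(c)$, its {\it slope} is $P_{yc,w}$,
and its {\it value} is
$$P_{y,w}+q^{L(c)}P_{yc,w}.$$
By (\ref{eq:rec}), the value equals $P_{y,whc}$ for a new letter $h$ with $L(h)>L(c)$.
So Theorem \ref{Thm:main} will follow once we find a frame with value $P$.

\begin{Lem}\label{Lem:moves}
Suppose that there is a frame with weight $k$, slope $a$ and value $V$. Let $l>0$. Then there
are frames of weight $l$ with the following slopes and values.
\begin{itemize}
\item[(a)] Slope $a$ and value $V+q^la$.
\item[(b)] Slope $a$ and value $V+(q^l-q^g)a$, for any given $g>k+l$.
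\item[(c)] Slope $(1-q^k)a$ and value $V-q^ka+q^l(1-q^k)a$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $(y,c,w)$ be the given frame. Adjoin new letters $d,h$ with $L(d)=l$ and $L(h)>k$.
Define $x$ as follows, where $e$ and $t$ are further new letters.
\begin{itemize}
\item[(a)] $x=dc$.
\item[(b)] $x=t\,dec\,t$, where $L(e)=g-k-l$ and $L(t)>g$.
\item[(c)] $x=d\,tct$, where $L(t)>k$.
\end{itemize}
In each case $cd$ is not a subword of $x$, so $P_{cd,x}=0$. By Lemma \ref{Lem:prod} and
Example \ref{Ex:basic}, we have $P_{c,x}=1$, and the pair $(P_{1,x},P_{d,x})$ equals
$$(1,1),\qquad(1-q^g,\,1),\qquad(1-q^k,\,1-q^k),$$
respectively. Now (\ref{eq:glue1}), applied with $z=1$ and with $z=d$, gives
$$P_{yc,whx}=V+(P_{1,x}-1)a,\qquad P_{ycd,whx}=P_{d,x}\,a.$$
So $(yc,d,whx)$ is a frame with the required weight, slope and value.
\end{proof}

\subsection{Adding a positive polynomial}
Fix $\epsilon>0$ and set $u:=q^\epsilon$.

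\begin{Cor}\label{Cor:add}
Suppose that there is a frame with slope $a$ and value $V$. Then, for every $l>0$ and every integer
$i\geqslant0$, there is a frame with weight $l$, slope $(1-u)^ia$ and value $V+q^l(1-u)^ia$.
\end{Cor}
\begin{proof}
We use induction on $i$. The case $i=0$ is Lemma \ref{Lem:moves}(a). For the induction step,
take the frame given by the statement for $i$ with $l=\epsilon$, and apply Lemma \ref{Lem:moves}(c) to it.
\end{proof}

\begin{Prop}\label{Prop:add}
Suppose that there is a frame with slope $1$ and value $V$. Let $F\in\Z[X]$ be positive on $[0,1]$,
and let $K$ be a positive integer. Then $V+u^KF(u)$ is the value of a frame.
\end{Prop}
\begin{proof}
By Lemma \ref{Lem:Polya}, we can write
$$u^KF(u)=\sum_{\nu=1}^Mq^{l_\nu}(1-u)^{i_\nu},\qquad l_\nu>0,\quad
0\leqslant i_1\leqslant\ldots\leqslant i_M.$$
Set $i_0:=0$. Apply Corollary \ref{Cor:add} for $\nu=1,\ldots,M$ in turn, with $l=l_\nu$ and
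$i=i_\nu-i_{\nu-1}$. Step $\nu$ produces the slope $(1-u)^{i_\nu}$ and adds
$q^{l_\nu}(1-u)^{i_\nu}$ to the value.
\end{proof}

\subsection{The initial frame}
Proposition \ref{Prop:add} and parts (a), (b) of Lemma \ref{Lem:moves}, applied to frames of slope $1$,
never decrease the sum of the coefficients of the value. So we need to start from a frame for
which this sum is very negative. In the next proposition it equals $3-j$.

\begin{Prop}\label{Prop:seed}
Let $j\geqslant2$ be even. There is a frame with weight $\epsilon$, slope $1$ and value $1+\gamma$, where
$$\gamma:=u^{5j-2}(1-ju+u^2)-u^{4j}(1-u)^j.$$
\end{Prop}
\begin{proof}
Take distinct letters $r$ and $c_i,t_i,h_i$, $1\leqslant i\leqslant j$, with
$$L(c_i)=\epsilon,\qquad L(t_i)=L(h_i)=2\epsilon,\qquad L(r)=(5j-2)\epsilon.$$
Set
$$x:=(t_1c_1t_1)(t_2c_2t_2)\cdots(t_jc_jt_j),\qquad y_k:=c_1c_2\cdots c_k\quad(0\leqslant k\leqslant j).$$
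Then $L(x)=5j\epsilon$. By Lemma \ref{Lem:prod} and Example \ref{Ex:basic}, we have
$P_{y_k,x}=(1-u)^{j-k}$.

Define $w_0:=rxr$ and $w_i:=w_{i-1}h_ic_i$. We claim that, for $0\leqslant i\leqslant j-1$,
\begin{equation}\label{eq:seed}
P_{y_i,w_i}=(1-u)^{j-i}+\gamma,\qquad P_{y_k,w_i}=(1-u)^{j-k}\quad(i<k\leqslant j).
\end{equation}

Let $i=0$. The second equality is Lemma \ref{Lem:wrap}(2). For the first, we apply
Lemma \ref{Lem:wrap}(4) to $P_{1,x}=(1-u)^j$. It replaces $1$ with $1+u^{5j-2}$, leaves $u$ unchanged,
and replaces $u^k$ with $u^k-u^{5j-k}$ for $k\geqslant2$. Since $j$ is even, we get
\begin{align*}
P_{1,w_0}-(1-u)^j&=u^{5j-2}-\sum_{k=2}^j(-1)^k\binom jk u^{5j-k}\\
&=u^{5j-2}-\bigl(u^{4j}(1-u)^j-u^{5j}+ju^{5j-1}\bigr)=\gamma.
\end{align*}

Now let $i\geqslant1$ and assume (\ref{eq:seed}) for $i-1$. By (\ref{eq:rec}) with $y=y_{i-1}$ and $c=c_i$,
$$P_{y_i,w_i}=(1-u)^{j-i+1}+\gamma+u(1-u)^{j-i}=(1-u)^{j-i}+\gamma.$$
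For $k>i$, the reduced word $y_kc_i$ contains $c_i$ twice, while $w_{i-1}$ contains it once. So
$P_{y_kc_i,w_{i-1}}=0$, and (\ref{eq:rec}) with $y=y_k$ gives $P_{y_k,w_i}=P_{y_k,w_{i-1}}$.
This proves (\ref{eq:seed}).

By (\ref{eq:seed}), the frame $(y_{j-1},c_j,w_{j-1})$ has slope $1$ and value $(1-u)+\gamma+u=1+\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
Let $\epsilon$ be as in the theorem, and let $j$ be the even number among $n+4$ and $n+5$.
Start with the frame of Proposition \ref{Prop:seed}.

First, apply Lemma \ref{Lem:moves}(b) with $l=5j\epsilon$ and $g=g_1,\ldots,g_n$ in turn.
This is allowed: at each step the current weight $k$ is $\epsilon$ or $5j\epsilon$, so that
$$k+l\leqslant10j\epsilon\leqslant10(n+5)\epsilon<g_i.$$
Next, apply Lemma \ref{Lem:moves}(a) with $l=f_1,\ldots,f_m$ in turn. We arrive at a frame with
slope $1$ and value
$$P+\gamma+nu^{5j}=P-u^{4j}F(u),$$
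where
$$F(X):=(1-X)^j-X^{j-2}\bigl(1-jX+(n+1)X^2\bigr).$$

Let us check that $F$ is positive on $[0,1]$. Since $j\geqslant n+4$, on this interval we have
$$1-jX+(n+1)X^2\leqslant1-(j-n-1)X\leqslant1-3X.$$
For $X>1/3$, this gives $F(X)\geqslant X^{j-2}(3X-1)>0$. For $X\leqslant1/3$, it gives
$$F(X)\geqslant(2/3)^j-(1/3)^{j-2}=(2^j-9)/3^j,$$
which is positive because $j\geqslant4$.

By Proposition \ref{Prop:add} with $K=4j$, there is a frame $(y,c,w)$ with value $P$.
By (\ref{eq:rec}), we have $P=P_{y,whc}$ for a suitable new letter $h$. Since $P\neq0$, we have
$y\leqslant whc$. This proves the main claim.

If $\Gamma$ is divisible, then a suitable $\epsilon$ exists for every $P$. Together with (\ref{eq:const}),
this gives (i). For (ii), apply the main claim to $P(q^N)$ with $\Gamma=\Z$ and $\epsilon=1$.
\qed

\subsection{Proof of Theorem \ref{Thm:mu}}
Here $\Gamma=\Z$.

\subsubsection{Proof of (i)}
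By Example \ref{Ex:basic}, both $1-q^i$ and $1+q^i$ have the form $P_{1,x}$ for every $i\geqslant1$.
By Lemma \ref{Lem:prod}, so does every product of such factors. Multiplying an element of $1+q\Z[q]$
by $1\pm q^i$ changes the coefficient of $q^i$ by $\pm1$ and preserves the lower coefficients.
So we can match the coefficients of $q,q^2,\ldots,q^{k-1}$ one after another, and we get $x$ with
$P_{1,x}\equiv P$ modulo $q^k$.

Multiplying $x$ by a new letter does not change $P_{1,x}$. So we can also make $L(x)$ as large as we like.

\subsubsection{Proof of (ii)}
We recalled in the introduction that the conditions are necessary. Conversely, let $M$ be a
bar-invariant element of $\Z[v^{\pm2}]\cup v\Z[v^{\pm2}]$. Let $M^+$ be the sum of its terms with
nonnegative exponents, so that $M=\sigma(M^+)$. Pick an integer $n\geqslant1$ with
$v^{-n}M^+\in A_{<0}$, and pick $\delta\in\{1,2\}$ with $v^\delta M^+\in q\Z[q]$.
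By the proof of (i), there is $x$ with
$$P_{1,x}\in1+v^\delta M^++v^{2n+\delta+1}\Z[v],\qquad L(x)\geqslant2n+\delta.$$
Let $r$ be a new letter of weight $\rho:=L(x)-n-\delta\geqslant n$. Then
$$f:=v^\rho p_{1,x}=v^{-n-\delta}P_{1,x}\in v^{-n-\delta}+v^{-n}M^++v^{n+1}\Z[v].$$
The map $f\mapsto f-\sigma(f)$ fixes $A_{<0}$ and sends $v^i$ to $-v^{-i}$ for $i>0$. Hence
$$f-\sigma(f)\in v^{-n}M^++v^{-n}A_{<0}.$$
We also have $v^{-\rho}p_{1,x}\in v^{-n}A_{<0}$. So Lemma \ref{Lem:wrap}(3) gives
$$v^{\rho+n}p_{1,rxr}\in M^++A_{<0}.$$
Finally, let $s$ be a new letter of weight $\rho+n$. Lemma \ref{Lem:wrap}(1), applied to $rxr$ and $s$,
shows that
$$C_sC_{rxrs}=C_{srxrs}+MC_s.$$
In other words, $\mu^s_{s,rxrs}=M$.
\qed

\section{Ramifications}\label{S_ramif}
\subsection{Other Coxeter groups}
Infinite labels are not essential. Given $w$, replace every label $\infty$ by an even number
greater than $\ell(w)$. Distinct generators remain non-conjugate, so $L$ is still a weight function.
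No braid relation applies to a word of length at most $\ell(w)$, so $C_w$ does not change.
Both theorems therefore also hold for Coxeter groups in which all labels are finite.

For integer weights, our universal groups are quasisplit in the sense of \cite[Chapter 16]{Lusztig_book}.
To see this, replace each letter $s$ with $L(s)$ commuting generators and permute them cyclically.
The result is a right-angled Coxeter group with a diagram automorphism. Its fixed subgroup is $W$,
and its length function restricts to $L$. So arbitrary patterns of signs already occur for weights
that come from diagram automorphisms.

\subsection{Integer weights and finite groups}
We leave two questions open. The first is whether the substitution in Theorem \ref{Thm:main}(ii)
is needed. Our construction uses letters that are much lighter than the exponents of the negative
terms of $P$. We do not know whether $1-nq$ occurs with integer weights for large $n$, although by
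Theorem \ref{Thm:mu}(i) it occurs modulo any power of $q$.

The second question is which polynomials occur in finite Coxeter groups. The essential case is
that of the groups of type $B$. There one cannot adjoin free letters, and our method does not apply.

\begin{thebibliography}{99}
\bibitem[B]{Bonnafe} C. Bonnaf\'e. {\it Kazhdan-Lusztig cells with unequal parameters}.
Algebra and Applications 24, Springer, 2017.
\bibitem[C]{Caselli} F. Caselli. {\it A simple combinatorial proof of a generalization of a result of Polo}.
Represent. Theory 8 (2004), 479-486.
\bibitem[D]{Dyer} M. Dyer. {\it On some generalisations of the Kazhdan-Lusztig polynomials for
``universal'' Coxeter systems}. J. Algebra 116 (1988), 353-371.
\bibitem[EW]{EW} B. Elias, G. Williamson. {\it The Hodge theory of Soergel bimodules}.
Ann. of Math. 180 (2014), 1089-1136.
\bibitem[HLP]{HLP} G.H. Hardy, J.E. Littlewood, G. P\'olya. {\it Inequalities}. Second edition,
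Cambridge University Press, 1952.
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig. {\it Representations of Coxeter groups and Hecke algebras}.
Invent. Math. 53 (1979), 165-184.
\bibitem[Lu1]{Lusztig_left} G. Lusztig. {\it Left cells in Weyl groups}. Lie group representations I,
Lecture Notes in Math. 1024, Springer, 1983, 99-111.
\bibitem[Lu2]{Lusztig_book} G. Lusztig. {\it Hecke algebras with unequal parameters}.
CRM Monograph Series 18, Amer. Math. Soc., 2003.
\bibitem[MW]{MW} T. McLarnan, G. Warrington. {\it Counterexamples to the 0-1 conjecture}.
Represent. Theory 7 (2003), 181-195.
\bibitem[P]{Polo} P. Polo. {\it Construction of arbitrary Kazhdan-Lusztig polynomials in symmetric groups}.
Represent. Theory 3 (1999), 90-104.
\bibitem[SY]{SY} J. Shi, G. Yang. {\it The weighted universal Coxeter group and some related conjectures
of Lusztig}. J. Algebra 441 (2015), 678-694.
\end{thebibliography}
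\end{document}
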